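\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand\la{\lambda}
\newcommand\ba{\mathbf{s}}
\newcommand\ta{\tilde{\mathbf{s}}}
\newcommand\UU{\mathcal{U}}
\newcommand\FF{\mathcal{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\RR{\mathcal{R}}
\newcommand\LL{\mathcal{L}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\emp{\varnothing}
\newcommand\MM[1]{M^{\otimes #1}}
\newcommand\gs{\geqslant}
\newcommand\ls{\leqslant}

\title{A short proof of Fayers' algorithm for\\ higher-level canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Fayers' LLT-type algorithm computes the canonical basis of a tensor product of level $1$ irreducible highest-weight $U_q(\widehat{\mathfrak{sl}}_e)$-modules. An elementary fact about $\mathfrak{sl}_2$ replaces the straightening of wedges.
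\end{abstract}

\section{Introduction}

Fix an integer $e\gs2$, and put $\UU=U_q(\widehat{\mathfrak{sl}}_e)$. A Fock space $\FF^\ba$ of level $r$ for $\UU$ is a tensor product of $r$ Fock spaces of level $1$. Its vacuum vector generates an irreducible module $M^\ba$, whose canonical basis determines decomposition numbers of cyclotomic Hecke algebras by Ariki's theorem \cite{ari}. Lascoux, Leclerc and Thibon \cite{llt} showed how to compute this basis when $r=1$, and Fayers \cite{fay} extended their algorithm to every level. He works in the tensor product $\MM\ba$ of the level $1$ irreducibles, which lies between $M^\ba$ and $\FF^\ba$. His main result is that the canonical basis vectors labelled by $e$-multiregular multipartitions form a basis of $\MM\ba$, and that his algorithm computes them. Our aim is to give a simpler proof of this result, for all $e$, $r$ and $\ba$.

The hard part of Fayers' proof is to show that Uglov's bar involution in level $r$ restricts, on multipartitions with empty first component, to Uglov's involution in level $r-1$. This takes up \cite[\S3]{fay}, where it is deduced from eight auxiliary results about wedges. Iijima \cite{iij} proves comparisons of this kind for more general multicharges, again by straightening wedges. Lusztig's quasi-$R$-matrix \cite[\S27.3]{lus} gives an involution on $\MM\ba$ for which the restriction property is immediate, but one must then identify it with Uglov's. Stroppel and Webster \cite[Theorem 7.19]{sw} prove an identification of this type on the whole Fock space, and they too reorder wedges.

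We observe that the restricted involution need not be identified. It is triangular and commutes with the generators $e_i$, both for trivial reasons. By $\mathfrak{sl}_2$-theory it then commutes with the $f_i$ as well. We may therefore prove, by induction on the level, that the algorithm is correct for \emph{every} triangular involution compatible with $\UU$. The output of the algorithm does not depend on the involution, so the comparison between levels comes out as a consequence.

The proof quotes the level $1$ theory of \cite{llt}, and the existence, compatibility and triangularity of the bar involution, on all of which \cite{fay} also relies. It uses no straightening relation, and it does not need the dominance property of higher-level canonical bases \cite[Proposition 2.2]{fay}. The algorithm is Fayers', and our treatment of its subtraction step is adapted from \cite{llt} and \cite[\S4]{fay}. The new ingredient is Proposition \ref{descent}, together with the induction over all involutions which it permits.

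Section \ref{backsec} collects the results we quote. Section \ref{keysec} shows how an involution descends to the next level down, and Section \ref{algsec} states the algorithm and proves the theorem. Section \ref{egsec} contains an example and some remarks which the proof does not use, including a short derivation of Fayers' restriction property for arbitrary multipartitions. Appendix \ref{app} lists our notation.

\section{Background}\label{backsec}

We follow the conventions of \cite{fay}, except that we also allow level $r=0$.

\subsection{Multipartitions and three orders}

Let $\PP^r$ be the set of $r$-tuples $\la=(\la^{(1)},\dots,\la^{(r)})$ of partitions, and write $|\la|$ for the total size of $\la$. A partition is \emph{$e$-regular} if no positive part occurs $e$ or more times. The set $\RR^r$ of \emph{$e$-multiregular} multipartitions consists of those with every component $e$-regular. Deleting the first component of $\mu$ gives $\mu_-\in\PP^{r-1}$, and inserting an empty first component in $\nu\in\PP^{r-1}$ gives $\nu_+\in\PP^r$.

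We use three orders on $\PP^r$.
\begin{itemize}
\item \emph{Dominance}: $\la\trianglelefteq\mu$ if $|\la|=|\mu|$ and, for all $j$ and $k$,
\[\sum_{l<k}|\la^{(l)}|+\sum_{i\ls j}\la^{(k)}_i\ \ls\ \sum_{l<k}|\mu^{(l)}|+\sum_{i\ls j}\mu^{(k)}_i.\]
\item The \emph{lexicographic order}: $\la<\mu$ if $\la\ne\mu$ and $\la^{(k)}_j<\mu^{(k)}_j$, where $k$ is the first component in which they differ and $j$ is the first row in which these components differ.
\item The \emph{order of recursion}: $\la\prec\mu$ if $|\la^{(1)}|<|\mu^{(1)}|$ or $\la^{(1)}\lhd\mu^{(1)}$. This relation depends only on first components, is transitive, and has no infinite descending chain.
\end{itemize}

\subsection{The Fock space}

Put $I=\ZZ/e\ZZ$. The $\QQ(q)$-algebra $\UU$ has generators $e_i,f_i$ ($i\in I$) and $q^h$, and comultiplication
\[\Delta(e_i)=e_i\otimes q^{-h_i}+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+q^{h_i}\otimes f_i,\qquad \Delta(q^h)=q^h\otimes q^h.\]
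For $s\in I$, the level $1$ Fock space $\FF^{(s)}$ is an integrable $\UU$-module with a basis of weight vectors $s_\sigma$ indexed by partitions \cite[\S4]{llt}. The node $(a,b)$ has residue $s+b-a$. The generator $f_i$ adds a node of residue $i$ and $e_i$ removes one, in all possible ways and with powers of $q$ as coefficients. The vector $s_\emp$ has weight $\Lambda_s$ and generates an irreducible submodule $M^{(s)}$.

For $\ba=(s_1,\dots,s_r)\in I^r$, put $\ba_-=(s_2,\dots,s_r)$ and
\[\FF^\ba=\FF^{(s_1)}\otimes\dots\otimes\FF^{(s_r)},\qquad \MM\ba=M^{(s_1)}\otimes\dots\otimes M^{(s_r)}.\]
When $r=0$, both are the trivial module $\QQ(q)$. The \emph{standard basis} of $\FF^\ba$ consists of the vectors $s_\la=s_{\la^{(1)}}\otimes\dots\otimes s_{\la^{(r)}}$, and $\LL$ denotes its $\ZZ[q]$-span. The weight of $s_\la$ determines $|\la|$. The divided powers $f_i^{(a)}=f_i^a/[a]!$ have matrix entries in $\ZZ[q,q^{-1}]$ in this basis.

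\subsection{Level one}

The $l$th \emph{ladder} is the set of nodes $(a,b)$ with $a+(e-1)(b-1)=l$; these nodes share a residue. Let $\sigma$ be an $e$-regular partition. Suppose that the ladders meeting $\sigma$, taken in increasing order, have residues $i_1,\dots,i_t$ in $\FF^{(s)}$ and contain $a_1,\dots,a_t$ nodes of $\sigma$. Put
\[F_\sigma=f_{i_t}^{(a_t)}\cdots f_{i_1}^{(a_1)},\]
so that $F_\emp=1$. We quote two facts from \cite[\S6]{llt}.
\begin{enumerate}
\item[(L1)] $F_\sigma s_\emp\in s_\sigma+\sum_{\tau\lhd\sigma}\ZZ[q,q^{-1}]s_\tau$.
\item[(L2)] $M^{(s)}$ has a basis of vectors $G^{(s)}(\sigma)\in s_\sigma+\sum_{\tau\lhd\sigma}q\ZZ[q]s_\tau$, indexed by the $e$-regular partitions.
\end{enumerate}
By (L2), the vectors $H(\mu)=G^{(s_1)}(\mu^{(1)})\otimes\dots\otimes G^{(s_r)}(\mu^{(r)})$ for $\mu\in\RR^r$ form a basis of $\MM\ba$, and
\begin{equation}\label{H}
H(\mu)\in s_\mu+\sum_{\la\lhd\mu}q\ZZ[q]s_\la.
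\end{equation}

\subsection{Admissible involutions}\label{barsec}

An additive map $\theta$ between $\QQ(q)$-spaces is \emph{semi-linear} if $\theta(c(q)v)=c(q^{-1})\theta(v)$. Call a semi-linear involution $\theta$ of $\FF^\ba$ \emph{admissible} if
\begin{enumerate}
\item[(B1)] $\theta$ preserves each weight space and commutes with every $e_i$ and $f_i$;
\item[(B2)] $\theta(s_\mu)\in s_\mu+\sum_{\la<\mu}\ZZ[q,q^{-1}]s_\la$ for every $\mu$.
\end{enumerate}
By the usual Kazhdan--Lusztig lemma \cite[Lemma 24.2.1]{lus}, there is then exactly one $\theta$-invariant vector $G_\theta(\mu)$ in $s_\mu+q\LL$. It has the same weight as $s_\mu$, and
\begin{equation}\label{G}
G_\theta(\mu)\in s_\mu+\sum_{\la<\mu}q\ZZ[q]s_\la.
\end{equation}

The involution of interest comes from Uglov's work \cite{ugl}. Lift $\ba$ to a multicharge $\ta\in\ZZ^r$. The $k$th component of $\la$ has \emph{beads} in the positions $\la^{(k)}_j+\tilde s_k+1-j$ for $j\gs1$. Give position $a+em$ of component $k$, where $1\ls a\ls e$, the \emph{label} $a+e(k-1)+erm$. Let $t(\la)$ be the decreasing sequence of labels of the beads of $\la$. Uglov constructs a semi-linear involution $s_\mu\mapsto\sum_\la b^{\ta}_{\la\mu}s_\la$ of the twisted Fock space attached to $\ta$, compatible with the action of $\UU$. It satisfies $b^{\ta}_{\la\mu}\in\ZZ[q,q^{-1}]$ and $b^{\ta}_{\mu\mu}=1$, and $b^{\ta}_{\la\mu}=0$ unless $t(\la)$ is at most $t(\mu)$ in the dominance order, and hence lexicographically \cite[Propositions 4.11 and 4.12]{ugl}.

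In each degree, these coefficients become independent of $\ta$ once all the gaps $\tilde s_k-\tilde s_{k+1}$ are large \cite[Theorem 5.2]{yv}. The stable values $b^\ba_{\la\mu}$ define the \emph{bar involution} of $\FF^\ba$, which satisfies (B1); see \cite[\S3.9]{bk} or \cite[\S2.5]{fay}.

It also satisfies (B2). Indeed, if $|\la|=|\mu|=n$, then the beads of $\la$ and $\mu$ in component $k$ differ only within distance $n$ of $\tilde s_k$. For large gaps, the labels of these positions in component $k$ exceed those in component $k+1$. So $t(\la)$ is lexicographically less than $t(\mu)$ exactly when $\la<\mu$.

Thus the bar involution is admissible. The corresponding vectors $G_\theta(\mu)$ are written $G^\ba(\mu)$, and form the \emph{canonical basis} of $\FF^\ba$.

\section{A key property of admissible involutions}\label{keysec}

In this section we prove the following result, which allows us to use induction on the level.

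\begin{propn}\label{descent}
Suppose $r\gs1$ and $\theta$ is an admissible involution of $\FF^\ba$. Then there is an admissible involution $\theta_-$ of $\FF^{\ba_-}$ such that
\[\theta(s_\emp\otimes v)=s_\emp\otimes\theta_-(v)\qquad\text{for all }v\in\FF^{\ba_-}.\]
\end{propn}

The only obstacle is that $f_{s_1}$ does not preserve $s_\emp\otimes\FF^{\ba_-}$. The next lemma removes it. It is a semi-linear version of the standard fact that, in a finite-dimensional $\mathfrak{sl}_2$-module, a highest-weight vector of weight zero is invariant.

\begin{lemma}\label{sl2}
Let $V$ be an integrable $\UU$-module, and let $\theta:V\to V$ be a semi-linear map preserving each weight space. If $\theta$ commutes with $e_i$, then it commutes with $f_i$.
\end{lemma}

\begin{proof}
Let $V[n]$ be the $q^n$-eigenspace of $q^{h_i}$, and put $D=\theta f_i-f_i\theta$. The commutator $[e_i,f_i]$ acts on $V[n]$ as the quantum integer $[n]$, which is unchanged by $q\mapsto q^{-1}$. So $\theta$ commutes with $[e_i,f_i]$, and
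\[e_iD-De_i=\theta[e_i,f_i]-[e_i,f_i]\theta=0.\]
Now $V$ is a direct sum of finite-dimensional irreducible modules for the copy of $U_q(\mathfrak{sl}_2)$ indexed by $i$. Let $v\in V[-n]$ be a lowest-weight vector of one of them, so that $n\gs0$ and $e_i^{n+1}v=0$. Then $Dv$ lies in $V[-n-2]$ and is killed by $e_i^{n+1}$. Since $e_i^{n+2}$ is injective on $V[-n-2]$, we get $Dv=0$. Hence $D$ kills all the vectors $e_i^kv$, and as $v$ varies these span $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
If $\la<\nu_+$, then $\la^{(1)}=\emp$. So by (B2), $\theta$ preserves $s_\emp\otimes\FF^{\ba_-}$, and the displayed formula defines a semi-linear involution $\theta_-$. It satisfies (B2) because $\nu\mapsto\nu_+$ respects the lexicographic order. It preserves weight spaces because tensoring with $s_\emp$ adds $\Lambda_{s_1}$ to every weight. It commutes with each $e_i$ because $e_i(s_\emp\otimes v)=s_\emp\otimes e_iv$. By Lemma \ref{sl2}, it commutes with each $f_i$.
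\end{proof}

\section{The algorithm and its proof}\label{algsec}

We need one lemma, a variant of \cite[Lemma 4.1]{fay}.

\begin{lemma}\label{maxreg}
Suppose $Z=\sum_\la z_\la s_\la\in\MM\ba$, and $\nu$ is maximal in the dominance order subject to $z_\nu\notin q\ZZ[q]$. Then $\nu\in\RR^r$.
\end{lemma}

\begin{proof}
Write $Z=\sum_{\xi\in\RR^r}h_\xi H(\xi)$, and put $h_\la=0$ for $\la\notin\RR^r$. By \eqref{H}, $z_\la-h_\la$ is a $q\ZZ[q]$-linear combination of the $h_\xi$ with $\xi\rhd\la$. So some $\xi\trianglerighteq\nu$ has $h_\xi\notin q\ZZ[q]$. A maximal such $\xi$ lies in $\RR^r$ and has $z_\xi\notin q\ZZ[q]$, so it equals $\nu$.
\end{proof}

Here is Fayers' algorithm. Given $\mu\in\RR^r$, it returns a vector which we call $B^\ba(\mu)$. For $r=0$ it returns $1$, and for $r\gs1$ it proceeds as follows.
\begin{enumerate}
\item Put $A=F_{\mu^{(1)}}\bigl(s_\emp\otimes B^{\ba_-}(\mu_-)\bigr)$, where the ladder residues are those of $\FF^{(s_1)}$.
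\item Write $A=\sum_\la a_\la s_\la$, and let $T=\{\nu\ne\mu\mid a_\nu\notin q\ZZ[q]\}$. If $T$ is empty, return $A$.
\item Otherwise choose $\nu\in T$ maximal in the dominance order. Let $\alpha$ be the unique element of $\ZZ[q+q^{-1}]$ with $a_\nu-\alpha\in q\ZZ[q]$. Replace $A$ by $A-\alpha B^\ba(\nu)$, and go back to step 2.
\end{enumerate}
In \cite{fay} the case $\mu^{(1)}=\emp$ is listed separately, with output $s_\emp\otimes B^{\ba_-}(\mu_-)$. Our version agrees with this: in that case $F_{\mu^{(1)}}=1$ and no $\nu$ satisfies $\nu\prec\mu$, so by the theorem below step 3 is never reached.

\begin{thm}\label{main}
Let $\theta$ be any admissible involution of $\FF^\ba$, and let $\mu\in\RR^r$. However the choices in step 3 are made, each chosen $\nu$ is $e$-multiregular and satisfies $\nu\prec\mu$, the algorithm terminates, and
\[B^\ba(\mu)=G_\theta(\mu).\]
These vectors form a basis of $\MM\ba$. In particular, the algorithm computes the canonical basis vectors $G^\ba(\mu)$ for $\mu\in\RR^r$, and they form a basis of $\MM\ba$.
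\end{thm}

\begin{proof}
We use induction on $r$, for all $\ba$ and $\theta$ at once. The case $r=0$ is trivial, so let $r\gs1$ and put $v=B^{\ba_-}(\mu_-)$. The theorem in level $r-1$, applied to the involution $\theta_-$ of Proposition \ref{descent}, gives
\[v=G_{\theta_-}(\mu_-)\in\MM{\ba_-}.\]
In particular, $s_\emp\otimes v$ is a $\theta$-invariant element of $\MM\ba$.

Call a vector $A$ a \emph{candidate for $\mu$} if
\begin{enumerate}
\item[(i)] $A$ is a $\theta$-invariant element of $\MM\ba$;
\item[(ii)] $A-s_{\mu^{(1)}}\otimes v$ is a $\ZZ[q,q^{-1}]$-linear combination of vectors $s_\la$ with $|\la|=|\mu|$ and $\la\prec\mu$.
\end{enumerate}
By induction along $\prec$, we prove the assertions about the algorithm, together with the assertion that its output is a candidate for $\mu$.

\emph{Step 1 produces a candidate.} Property (i) holds because $F_{\mu^{(1)}}$ commutes with $\theta$ and preserves $\MM\ba$. By the formula for $\Delta(f_i)$, the vector $A$ equals $(F_{\mu^{(1)}}s_\emp)\otimes v$ plus terms whose first component has size less than $|\mu^{(1)}|$. Its coefficients lie in $\ZZ[q,q^{-1}]$, so (L1) gives (ii).

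\emph{Step 3 turns a candidate into a candidate.} By (ii), and \eqref{G} applied to $v$, we have $a_\mu=1$ and every element of $T$ is $\prec\mu$. By \eqref{H}, $T$ is exactly the set of multipartitions whose coefficient in $A-H(\mu)$ lies outside $q\ZZ[q]$. So the chosen $\nu$ is $e$-multiregular, by Lemma \ref{maxreg}. By induction, $B^\ba(\nu)$ equals $G_\theta(\nu)$ and is a candidate for $\nu$. Each $s_\la$ occurring in it therefore has $\la^{(1)}=\nu^{(1)}$ or $\la\prec\nu$, and in either case $\la\prec\mu$. Since $\alpha$ is unchanged by $q\mapsto q^{-1}$, the vector $A-\alpha B^\ba(\nu)$ satisfies (i) and (ii).

\emph{The algorithm terminates.} By \eqref{G}, step 3 removes $\nu$ from $T$ and changes no coefficient $a_\la$ with $\la>\nu$. List the multipartitions of size $|\mu|$ as $\la_0<\la_1<\cdots$. Then the non-negative integer $\sum_{\la_j\in T}2^j$ decreases at each pass.

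When the algorithm stops, $A$ is $\theta$-invariant and lies in $s_\mu+q\LL$, so it equals $G_\theta(\mu)$. This completes the induction along $\prec$.

Finally, the vectors $G_\theta(\mu)$ for $\mu\in\RR^r$ are linearly independent and lie in $\MM\ba$. In each degree there are as many of them as there are basis vectors $H(\mu)$, so they form a basis.
\end{proof}

Since the algorithm never mentions $\theta$, the theorem also shows that all admissible involutions of $\FF^\ba$ preserve $\MM\ba$ and agree on it. Applying it to the bar involutions in levels $r$ and $r-1$, we obtain
\begin{equation}\label{comp}
G^\ba(\nu_+)=s_\emp\otimes G^{\ba_-}(\nu)\qquad\text{for }\nu\in\RR^{r-1}.
\end{equation}

\section{An example and some consequences}\label{egsec}

\subsection{An example}

Take $e=r=2$, $\ba=(0,1)$ and $\mu=((1),(2))$. In level $1$ the algorithm gives
\[v=B^{(1)}((2))=s_{(2)}+qs_{(1^2)},\qquad B^{(1)}((2,1))=s_{(2,1)},\]
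and we have $f_0v=(q+q^{-1})s_{(2,1)}$. So step 1 produces
\[A=f_0(s_\emp\otimes v)=s_{((1),(2))}+qs_{((1),(1^2))}+(1+q^2)s_{(\emp,(2,1))}.\]
Here $T$ consists of $\nu=(\emp,(2,1))$ alone, and $\alpha=1$. Subtracting $B^\ba(\nu)=s_\nu$ leaves
\[G^\ba(\mu)=s_{((1),(2))}+qs_{((1),(1^2))}+q^2s_{(\emp,(2,1))}.\]

\subsection{The module $M^\ba$ and the case $e=\infty$}

Fayers' two applications follow from Theorem \ref{main} as they do in \cite[\S5]{fay}. First, the canonical basis of $M^\ba$ is a subset of the canonical basis of $\FF^\ba$. Since $M^\ba\subseteq\MM\ba$, all its members have $e$-multiregular labels, so the algorithm computes them.

Second, fix $\ba\in\ZZ^r$ and $n$, and take $e>2n+\max_{k,l}|s_k-s_l|$. Every multipartition of size at most $n$ is then $e$-multiregular, and the ladders run through the nodes of a component one at a time, column by column. Moreover, two nodes $(a,b)$ arising in the computation, in components $k$ and $l$, have equal residues only if their integer contents ($s_k+b-a$ for the first, and likewise for the second) are equal. So in degrees up to $n$ the algorithm does not depend on $e$. By Theorem \ref{main}, neither does the canonical basis or the bar involution. These stable values are the ones used in \cite{fay} for $e=\infty$, and the algorithm computes the whole basis in that case.

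\subsection{Multipartitions which are not multiregular}

The algorithm needs \eqref{comp} only for $e$-multiregular $\nu$, whereas \cite[Proposition 3.1 and Corollary 3.2]{fay} cover every $\nu$. For completeness we give a short proof of this too. Here we do use wedges, but a symmetry lets us move the empty component to the end, where it contributes no factors to the wedge. The statement for an empty last component, in terms of canonical bases, is due to Iijima \cite[Theorem B]{iij}.

We recall three facts from \cite{ugl}, using the labels of Section \ref{barsec}.
\begin{enumerate}
\item[(W1)] For $l\gg0$ we have $b^{\ta}_{\la\mu}=c_{\la\mu}/c_{\mu\mu}$. Here $c_{\la\mu}$ is the coefficient of $t_1(\la)\wedge\dots\wedge t_l(\la)$ when $t_l(\mu)\wedge\dots\wedge t_1(\mu)$ is expanded in the basis of decreasing wedges \cite[\S4]{ugl}.
\item[(W2)] Suppose the labels $t<u$ have parameters $(a,k)$ and $(a',k')$. Then $t\wedge t=0$, and
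\[t\wedge u=q^{\delta_{aa'}}(-q)^{-\delta_{kk'}}\,u\wedge t+(\text{decreasing wedges with entries strictly between $t$ and $u$}).\]
Every term has the same multiset of $a$'s, and the same multiset of $k$'s, as $t\wedge u$ \cite[Proposition 3.16]{ugl}. Written in terms of positions and components, these relations and the order on labels do not involve $r$; compare \cite[Lemma 3.3]{fay}.
\item[(W3)] $b^{\ta}_{\la\mu}=b^{\ta'}_{\mu'\la'}$, where $\ta'=(-\tilde s_r,\dots,-\tilde s_1)$, and $\la'$ is obtained from $\la$ by conjugating the components and reversing their order \cite[\S5.3]{ugl}.
\end{enumerate}

\begin{propn}
If $r>1$ and $\theta$ is the bar involution of $\FF^\ba$, then $\theta_-$ is the bar involution of $\FF^{\ba_-}$. Hence \eqref{comp} holds for every $\nu\in\PP^{r-1}$.
\end{propn}

\begin{proof}
Apply (W3) in levels $r$ and $r-1$, noting that $\ta'$ has large gaps when $\ta$ does. It then suffices to show, for large gaps, that if $\la,\mu\in\PP^r$ have size $n$ and empty \emph{last} component, then deleting that component does not change $b^{\ta}_{\la\mu}$.

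First we claim that $l$ may be lowered by one in (W1) whenever $t_l(\la)=t_l(\mu)=t$. Straighten the other $l-1$ factors, and then move $t$ to the right through each resulting wedge $w$. By (W2), $t\wedge w$ equals $\kappa\,w\wedge t$ plus wedges with all entries greater than $t$, where $\kappa\ne0$ is the same for every $w$. The extra wedges contribute to neither $c_{\la\mu}$ nor $c_{\mu\mu}$, and $\kappa$ cancels from the ratio. This proves the claim.

Now choose a multiple $x$ of $e$ with $\tilde s_r\ls x\ls\tilde s_{r-1}-n$. The beads in positions at most $x$ are the same for $\la$ and $\mu$, and have smaller labels than all the other beads. By the claim we may discard them, both in level $r$ and in level $r-1$. No bead of component $r$ remains, so by (W2) the two calculations are now identical.

For the last statement, $s_\emp\otimes G^{\ba_-}(\nu)$ is bar-invariant and lies in $s_{\nu_+}+q\LL$.
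\end{proof}

\appendix
\section{Index of notation}\label{app}

\begin{tabular}{ll}
$\PP^r$, $\RR^r$ & all, respectively $e$-multiregular, $r$-multipartitions\\
$\mu_-$, $\nu_+$ & first component deleted; empty first component inserted\\
$\lhd$, $<$, $\prec$ & dominance order, lexicographic order, order of recursion\\
$\FF^\ba$, $s_\la$, $\LL$ & Fock space, its standard basis, the $\ZZ[q]$-span of that basis\\
$\MM\ba$, $H(\mu)$ & tensor product of level $1$ irreducibles, and its product basis\\
$F_\sigma$ & product of divided powers given by the ladders of $\sigma$\\
$\theta$, $\theta_-$ & an admissible involution, and the one it induces in level $r-1$\\
$G_\theta(\mu)$, $G^\ba(\mu)$ & canonical basis vectors for $\theta$ and for the bar involution\\
$B^\ba(\mu)$ & output of the algorithm
\end{tabular}

\end{document}
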